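\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{The Full Range of Gauge Dependence in Hadron Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the canonical gluon spin and the quark and gluon orbital
angular momenta of QCD depend on the gauge. A gauge fixing enters them through
a single covariant vector field, and we prove by construction that {\em every}
such field is produced by some gauge. In particular, there is a gauge in which
the canonical (Jaffe--Manohar) decomposition of nucleon spin is {\em identical}
to the kinetic (Ji) decomposition. Given the mass gap, asymptotic freedom and
$g_A\neq0$, we also show that the gluon spin, quark orbital angular momentum,
quark momentum and quark kinetic energy of a moving polarized proton can be set
to {\em any} four numbers by gauges that respect translations, rotations and
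parity.
\end{abstract}

\maketitle

A gauge theory gives physical meaning to what does not change with the gauge.
The canonical operators for the gluon spin and for the quark and gluon orbital
angular momenta do change, and yet they carry the parton picture of nucleon
spin \cite{JM}. So do the canonical quark momentum and kinetic energy. How much
of their expectation values survives a change of gauge? Are the values fixed,
or at least confined to some range? And is gauge symmetry enough to separate
these operators from their gauge invariant kinetic counterparts \cite{Ji}?

Chen and Wang proposed that the values are fixed in every hadron state of
definite momentum and polarization \cite{CW}. Hoodbhoy, Ji and Lu then found
different one-loop values in the light-cone and covariant gauges \cite{HJL},
and Hoodbhoy and Ji showed that the original proof covers only
field-independent gauge transformations \cite{HJ}. These counterexamples, later
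extended to several other gauges \cite{HJZ}, are perturbative calculations for
single partons, not for hadrons (see also ref.~\cite{CSWF}). A second line of
work writes $A=A_{\rm pure}+A_{\rm phys}$ and thereby gives the canonical
operators of any one gauge a gauge invariant form
\cite{Chen08,Wakamatsu,Hatta,Lorce}. There are infinitely many ways to do this,
and the resulting canonical family is usually contrasted with the kinetic
decomposition \cite{Reviews}. The kinetic quark operator does follow from
straight Wilson lines \cite{JXY}. As Lorc\'e explained, however, this uses a
different Fock--Schwinger gauge at every point, since no single transformation
removes a potential with nonzero field strength \cite{Lorce}.

To our knowledge it has not been determined which operators, or which nucleon
expectation values, are reached as the gauge varies. In this paper we answer
both questions without expanding the nucleon in perturbation theory. The
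kinetic decomposition turns out to be one member of the canonical family, and
the expectation values are restricted by nothing but the sum rule.

We start from the operators. The gauge group is SU($N$), with
$D_i=\partial_i-igA_i$, $g>0$, $X=X^aT^a$,
${\rm Tr}\,T^aT^b=\delta^{ab}/2$ and $F_{ij}=\epsilon_{ijk}B_k$. The color
charge and current are $\rho^a=\psi^\dagger T^a\psi$ and
$j_i^a=\psi^\dagger\alpha_iT^a\psi$, and Gauss's law reads $D_iE_i=g\rho$. The
canonical decomposition is $\vec J=\vec S_q+\vec L_q+\vec S_g+\vec L_g$, where
\begin{align}
\vec S_q&=\frac12\int d^3x\,\psi^\dagger\vec\Sigma\psi, &
\vec L_q&=\int d^3x\,\psi^\dagger\,\vec x\times\frac1i\vec\partial\,\psi,
\nonumber\\
\vec S_g&=\int d^3x\,\vec E^a\times\vec A^a, &
\vec L_g&=\int d^3x\,E_i^a\,\vec x\times\vec\partial A_i^a .
\label{can}
\end{align}
The quark momentum and kinetic energy are
$\vec P_q=\int d^3x\,\psi^\dagger\frac1i\vec\partial\psi$ and
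$E_K=\int d^3x\,\psi^\dagger\vec\alpha\cdot\frac1i\vec\partial\psi$. A prime on
a quark operator means that $\partial$ is replaced by $D$. The kinetic
decomposition is
\begin{equation}
\vec J=\vec S_q+\vec L_q'+\vec J_g',\qquad
\vec J_g'=\int d^3x\,\vec x\times(\vec E^a\times\vec B^a).
\label{kin}
\end{equation}
From $\frac1i\partial_j=\frac1iD_j+gA_j$ and $\partial_jA_i=F_{ji}+D_iA_j$ we
obtain, with no integration by parts,
\begin{align}
\vec L_q&=\vec L_q'+g\int d^3x\,\vec x\times\rho^a\vec A^a, &
\vec P_q&=\vec P_q'+g\int d^3x\,\rho^a\vec A^a,
\nonumber\\
\vec L_g&=\vec J_g'+\int d^3x\,\vec x\times E_i^a(D_i\vec A)^a, &
E_K&=E_K'+g\int d^3x\,j_i^aA_i^a,
\nonumber\\
\vec S_g&=\int d^3x\,\vec E^a\times\vec A^a .
\label{linear}
\end{align}
Each gauge dependent term is thus linear in $A$, with a covariant coefficient.

By a gauge we mean what is meant in refs.~\cite{CW,HJ,Weinberg}: a functional
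$f[\phi]$ of the quark and gluon fields $\phi$ that takes each of its values
once on every gauge orbit, together with a normalized, field-independent weight
${\cal B}[f]$. The Faddeev--Popov determinant is the Jacobian from the position
on the orbit to $f$. For any gauge invariant product $X$ of hadron sources,
therefore,
\begin{equation}
\int d\phi\;e^{iI}X\,O\,{\cal B}[f]\,{\rm Det}{\cal F}
=\int_{\rm orbits}d\phi\;e^{iI}X\,\overline O,\qquad
\overline O[\phi]=\int dR\;{\cal B}[R]\,O[\phi^U],
\label{FP}
\end{equation}
where $U$ is the solution of $f[\phi^U]=R$. The hadron matrix elements of $O$
in this gauge are those of the gauge invariant functional $\overline O$
\cite{HJ}. As in refs.~\cite{CW,HJ}, the operators are the bare ones and a
gauge invariant ultraviolet regularization is understood. Our construction acts
on each smooth configuration separately, so it also applies as it stands to
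fields smoothed by the gradient flow \cite{Luscher}.

With $\psi^U=U\psi$ and $A_i^U=UA_iU^{-1}+\frac igU\partial_iU^{-1}$, define
\begin{equation}
a_i=U^{-1}A_i^UU=A_i-\frac igU^{-1}\partial_iU,\qquad C_i=\overline{a_i}.
\label{C}
\end{equation}
Under $\phi\to\phi^V$ we have $U\to UV^{-1}$, so $C_i\to VC_iV^{-1}$. Thus $C$
is a covariant field, the average of $A_{\rm phys}$ over the weight ${\cal B}$.
The fields $\rho$, $j_i$ and $E_i$ are covariant, and
$U^{-1}(D_i^UA_j^U)U=D_ia_j$, where $D_i$ does not depend on $R$. Hence the
averages of the operators (\ref{linear}) are obtained by replacing the explicit
$\vec A$ with $\vec C$. The question is which fields $C$ occur.

For any one $R$ the difference $A-a$ is a pure gauge, and one might expect this
to constrain $C$. We show below that it does not. Let $C_i[\phi;x]$ be an
arbitrary covariant functional, smooth in $x$. Take any complete gauge fixing,
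that is, a rule selecting one configuration $\phi_*$ on each orbit. The rule
need not be continuous, so any choice among Gribov copies will do. Every
configuration is then $\phi_*^u$ for one gauge transformation $u$. (As usual we
disregard the center, which acts trivially here, and nongeneric configurations
with a larger symmetry.) Put
\begin{equation}
\Gamma_i=A_{*i}-C_i[\phi_*].
\end{equation}
By eq.~(\ref{C}), we need a gauge in which $\frac igu^{-1}\partial_iu$ averages
to $\Gamma_i$.

We first choose the weight, which will be the same for all $C$. Let $R(\vec x)$
take values in SU($N$), let $T^1,T^2,T^3$ generate an SU(2) subgroup, and set
\begin{equation}
n=R^{-1}T^3R,\qquad
M_{ij}(\vec x)=\frac1{N^2-1}\,\overline{\partial_in^a\,\partial_jn^a}.
\end{equation}
We require that ${\cal B}$ be invariant under $R\to RG$ for constant
$G\in{\rm SU}(N)$, and that the matrix $M$ be invertible. The adjoint
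representation has no invariant vector, and its only invariant two-index tensor
is $\delta^{ab}$, up to a factor. Since $n^an^a=1$, it follows that
\begin{equation}
\overline{R^{-1}\partial_iR}=0,\qquad
\overline{n^a\partial_jn^b}=0,\qquad
\overline{\partial_in^a\,\partial_jn^b}=\delta^{ab}M_{ij}.
\label{moments}
\end{equation}

Such weights exist. One choice is
\begin{equation}
R=e^{i(\vec k\cdot\vec x+\theta)T^2}G,
\label{R1}
\end{equation}
with $G$ distributed by Haar measure, $\theta$ uniform on $[0,4\pi)$, and
$\vec k$ uniform on a sphere of any radius $\kappa>0$. Here
$n=G^{-1}(T^3\cos\alpha+T^1\sin\alpha)G$ with
$\alpha=\vec k\cdot\vec x+\theta$, so
$M_{ij}=\kappa^2\delta_{ij}/[3(N^2-1)]$. This weight is invariant under
translations, rotations and parity.

For SU(3) there is a second choice, in which only the constant $G$ is averaged:
\begin{equation}
R=e^{i\eta Y}G,\qquad
Y=T^1\cos\kappa x_1+T^2\sin\kappa x_1+T^4\cos\kappa x_2+T^5\sin\kappa x_2
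+T^6\cos\kappa x_3+T^7\sin\kappa x_3 .
\label{R2}
\end{equation}
At $G=1$ we have $\partial_in=-i\eta[\partial_iY,T^3]+O(\eta^2)$. The three
matrices $\partial_iY$ are off-diagonal and linearly independent at every
point. Since $T^3$ has distinct eigenvalues, so are their commutators with
$T^3$. As $Y$ is periodic, the Gram matrix $M$ is invertible everywhere for
small $\eta\neq0$. This choice singles out the coordinate axes, but it fixes
the fields up to eight constants, just as the Coulomb gauge does.

Now define
\begin{equation}
h[\phi_*,n]=g\,(M^{-1})_{jk}\,\Gamma_j^b\,\partial_kn^b,
\label{h}
\end{equation}
and take the gauge-fixing functional
\begin{equation}
f[\phi_*^u]=\exp\left(-ih[\phi_*,u^{-1}T^3u]\,T^3\right)u .
\label{f}
\end{equation}
The exponential commutes with $T^3$, so $f^{-1}T^3f=u^{-1}T^3u$. The equation
$f=R$ therefore has exactly one solution on each orbit,
\begin{equation}
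u=\exp\left(ih[\phi_*,n]\,T^3\right)R ,
\label{u}
\end{equation}
and $(f,{\cal B})$ is a gauge in the sense of eq.~(\ref{FP}). Differentiating,
\begin{equation}
\frac igu^{-1}\partial_iu=-\frac1g\,n\,\partial_ih+\frac igR^{-1}\partial_iR .
\end{equation}
Eqs.~(\ref{moments}) and (\ref{h}) give $\overline{hn}=0$ and
$\overline{h\,\partial_in}=g\Gamma_i$, and the last term above averages to
zero. Hence
\begin{equation}
\overline{\frac igu^{-1}\partial_iu}
=-\frac1g\,\partial_i\,\overline{hn}+\frac1g\,\overline{h\,\partial_in}
=\Gamma_i .
\label{key}
\end{equation}
So $\overline{a_i}=C_i$ at $\phi_*$, and by covariance on the whole orbit. No
limit has been taken.

A constant color rotation of $\phi_*$ is absorbed in $G$, and $h$ is a scalar.
Thus if the starting gauge and $C$ respect translations, rotations and parity,
up to constant color rotations, so does the new gauge with the weight
(\ref{R1}). The Coulomb gauge is such a starting point. The argument is local
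in $x$, so $h$ and $R$ may be cut off outside an arbitrarily large ball without
changing the densities inside. Letting the indices and $k$ run over four
directions, with $k$ on a Euclidean sphere, gives $\overline{a_\mu}=C_\mu$ in
the same way, and so covers the light-front operators too.

What we have proved can be stated as follows.
{\em (I) In an {\rm SU}($N$) gauge theory with $N\geq2$, the canonical
operators in any gauge have the matrix elements of eq.~(\ref{linear}) with
$\vec A$ replaced by a covariant field $\vec C$. Conversely, every smooth
covariant $\vec C$ is produced by some gauge.}%
\footnote{Eq.~(\ref{key}) says that every su($N$) potential is an average of
pure gauges. It is a relative of the theorem of Narasimhan and Ramanan that
every unitary connection can be written as $W^\dagger dW$, with $W$ a
rectangular isometry \cite{NR}. Here the blocks of $W$ must be constant
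multiples of group elements, which is impossible for U(1). That oscillations in
two noncommuting directions leave a mean along their commutator is familiar
from control theory \cite{SL}. An average of two fields $A_{\rm phys}$ already
appears in the antisymmetric light-cone prescription \cite{Hatta,Lorce}.}

The simplest case is $C=0$. In this gauge
\begin{equation}
\overline{\vec S_g}=0,\qquad \overline{\vec L_q}=\vec L_q',\qquad
\overline{\vec L_g}=\vec J_g',\qquad \overline{\vec P_q}=\vec P_q',\qquad
\overline{E_K}=E_K' .
\label{Jigauge}
\end{equation}
These equalities hold for the densities as well, and between all hadron states.
{\em The decomposition (\ref{kin}) is the decomposition (\ref{can}) evaluated
in one particular gauge.}

To see where the field strength has gone, write
$F_{ij}=D_iA_j-D_jA_i+ig[A_i,A_j]$ for the transformed fields, rotate back with
$U$, and average:
\begin{equation}
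F_{ij}=D_iC_j-D_jC_i+ig\,\overline{[a_i,a_j]} .
\label{curv}
\end{equation}
When $C=0$, all of $F$ is carried by the fluctuations of $a$. This identity
also marks the limits of (I). In QED the commutator is absent, so
$\vec\partial\times\vec C=\vec B$, and no gauge has $C=0$. In QCD with $C=0$
and a nonnegative weight, the positivity of $(a_1\mp ia_2)(a_1\pm ia_2)$ gives
the matrix inequalities
\begin{equation}
g\,\overline{a_1^2+a_2^2}\geq\pm B_3 .
\end{equation}
Since $U^{-1}\partial_i(U\psi)=(D_i+iga_i)\psi$, the canonical density
$|\partial_\perp\psi|^2$ then averages to
$|D_\perp\psi|^2+g^2\psi^\dagger\,\overline{a_1^2+a_2^2}\,\psi$. The agreement
(\ref{Jigauge}) therefore cannot be extended to the square of the transverse
momentum.

We can also identify the gauge independence that does hold. Consider a gauge
that is invariant under constant color rotations $U\to GU$, and follow it by a
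field-independent transformation $\Omega(x)$. Then $a_i$ changes by
$-\frac igU^{-1}(\Omega^{-1}\partial_i\Omega)U$, which vanishes on averaging
over $G$. So $C$ is unchanged, and with it all hadron matrix elements of
(\ref{linear}). For such gauges this is the valid part of the Chen--Wang
argument, and it needs no condition on momentum or polarization. The
transformation (\ref{u}) escapes it because $h$ depends on the fields.

We now turn to the values of the spin, momentum and mass contributions in QCD.
Statement (I) leaves open whether different fields $C$ give different numbers
in a nucleon. We show that they give all numbers. For this we assume three
standard properties of QCD: a mass gap with a stable proton, asymptotic
freedom, and a nonzero axial charge $g_A$.

Let $|\Psi\rangle$ be a normalized proton wave packet with $J^3=1/2$,
concentrated near a nonzero momentum along the third axis. We write
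$\langle\cdots\rangle_0$ for a vacuum expectation value and
$\langle\cdots\rangle$ for the expectation value in $\Psi$ with the vacuum
value subtracted. We use four gauge invariant densities, all with zero vacuum
value. They are the subtracted energy density $e$ and
\begin{equation}
\vec\Pi=\psi^\dagger\frac1i\vec D\psi
+\frac14\vec\partial\times(\psi^\dagger\vec\Sigma\psi)+\vec E^a\times\vec B^a,
\qquad
\vec w=\psi^\dagger\vec\Sigma\tau_3\psi,\qquad
\vec v=\frac12\vec\partial\times\vec w ,
\end{equation}
where $\tau_3$ acts on isospin. Their moments are
\begin{align}
\int d^3x\,\langle e\rangle&={\cal E}, &
\int d^3x\,\langle\Pi_3\rangle&=p, &
\int d^3x\,\langle(\vec x\times\vec\Pi)_3\rangle&=\frac12,
\nonumber\\
\int d^3x\,\langle w_3\rangle&=\gamma, &
\int d^3x\,\langle v_3\rangle&=0, &
\int d^3x\,\langle(\vec x\times\vec v)_3\rangle&=\gamma .
\label{charges}
\end{align}
Here ${\cal E}$ and $p$ are the mean energy and momentum, and $\gamma\to g_A$
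for a narrow packet. None of the three vanishes.

For a covariant field $X$, let $\widetilde X(x)$ be its equal-time average over
a small sphere of radius $r$ around $x$, parallel transported to $x$ along the
radii. For an invariant density $b$, let $\widehat b(x)$ be its average over a
large sphere of radius $\ell$. By (I), for any real
$\lambda_1,\dots,\lambda_4$ there is a gauge with
\begin{equation}
C_i=\widetilde\rho\,(\lambda_1\widehat\Pi_i+\lambda_2\widehat v_i)
+\lambda_3\,\epsilon_{ikl}\widehat w_k\widetilde E_l
+\lambda_4\,\widetilde j_i\,\widehat e .
\label{Cfamily}
\end{equation}
This is a polar vector with no preferred point or direction, so the gauge can
be taken to respect translations, rotations and parity.

In this gauge the four quantities $P_q^3-P_q'^3$, $L_q^3-L_q'^3$, $S_g^3$ and
$E_K-E_K'$ are exactly linear in the $\lambda$'s. Each is a sum of terms
$\int d^3x\,m(\vec x)\,s(x)\,\widehat b(x)$. Here $m$ is $1$ or a coordinate,
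$b$ is one of the four densities, and $s$ is a gauge invariant product such as
$\rho^a\widetilde\rho^{\,a}$.

To evaluate these terms, write $|\Psi\rangle=\Phi|0\rangle$, with $\Phi$ a
smeared nucleon field, and expand
$\langle\Phi^\dagger s(x)b(y)\Phi\rangle_0$ in truncated vacuum functions. By
baryon number conservation, $\Phi$ and $\Phi^\dagger$ must lie in the same
cluster. Using $\langle b\rangle_0=0$, we find
\begin{equation}
\langle s(x)b(y)\rangle=\langle s\rangle_0\,\langle b(y)\rangle
+\langle\Phi^\dagger s(x)b(y)\Phi\rangle_0^T .
\label{cluster}
\end{equation}
Ruelle's cluster theorem states that, with a mass gap, truncated functions fall
faster than any inverse power of the spatial spread of their arguments
\cite{Ruelle}. The last term thus falls faster than any power of
$|\vec x|+|\vec y|$, and $|\vec x|+|\vec y|\geq\ell$ here. Averaging over a
sphere leaves the linear function $m$ unchanged. Therefore
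\begin{equation}
\lim_{\ell\to\infty}\int d^3x\,m\,\langle s\,\widehat b\,\rangle
=\langle s\rangle_0\int d^3x\,m\,\langle b\rangle .
\label{limit}
\end{equation}
The same holds at sharp momentum. Fourier transforming the last term of
eq.~(\ref{cluster}) in the positions of $\Phi$ and $\Phi^\dagger$ shows that
its kernel between momentum eigenstates falls faster than any power of $\ell$,
as do the momentum derivatives of that kernel. The plane-wave expectation
values involve only the kernel and its first derivative.

Rotation invariance of the vacuum gives
\begin{equation}
\langle\rho^a\widetilde\rho^{\,a}\rangle_0=c_\rho,\qquad
\langle E_i^a\widetilde E_k^a\rangle_0=c_E\,\delta_{ik},\qquad
\langle j_i^a\widetilde j_k^{\,a}\rangle_0=c_j\,\delta_{ik}.
\end{equation}
The mixed products of $\rho$ with $E$ or $j$ have zero vacuum value. Those of
$E$ with $j$ are proportional to $\delta_{ik}$, and they drop out because they
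always appear contracted with an $\epsilon$ tensor. For free fields with $n_f$
massless flavors, the equal-time correlators at separation $r\hat r$ are
\begin{equation}
\langle\rho^a\rho^a\rangle_0=-\frac{4n_f}{\pi^4r^6},\qquad
\langle E_i^aE_k^a\rangle_0=\frac{8(2\hat r_i\hat r_k-\delta_{ik})}{\pi^2r^4},
\qquad
\langle j_i^aj_k^a\rangle_0
=\frac{4n_f(\delta_{ik}-2\hat r_i\hat r_k)}{\pi^4r^6}.
\end{equation}
Their angular averages give $c_\rho=-4n_f/(\pi^4r^6)$, $c_E=-8/(3\pi^2r^4)$ and
$c_j=4n_f/(3\pi^4r^6)$. By asymptotic freedom these are the leading terms at
small $r$, up to nonzero renormalization factors. We fix $r$ so small that none
of the three constants vanishes.

Combining eqs.~(\ref{linear}), (\ref{charges}), (\ref{Cfamily}) and
(\ref{limit}), we obtain as $\ell\to\infty$
\begin{align}
\langle P_q^3-P_q'^3\rangle&\to g\,c_\rho\,p\,\lambda_1, &
\langle L_q^3-L_q'^3\rangle&\to
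g\,c_\rho\left(\tfrac12\lambda_1+\gamma\lambda_2\right),
\nonumber\\
\langle S_g^3\rangle&\to2c_E\,\gamma\,\lambda_3, &
\langle E_K-E_K'\rangle&\to3g\,c_j\,{\cal E}\,\lambda_4 .
\end{align}
The determinant of this linear map is
$6g^3c_\rho^2c_Ec_j\,p\,{\cal E}\gamma^2\neq0$. The map is therefore already
invertible at a sufficiently large finite $\ell$, where we can solve exactly
for any four prescribed values.

It remains to check the sum rule. An integration by parts in
eq.~(\ref{linear}), with no surface term because of clustering, gives
\begin{equation}
\overline{\vec L_q}+\overline{\vec S_g}+\overline{\vec L_g}
=\vec L_q'+\vec J_g'
+\int d^3x\,\vec x\times\vec C^a\,(g\rho-D_iE_i)^a .
\end{equation}
In the functional integral the last factor is the equation of motion for
$A_0(x)$. It could produce a contact term only through the dependence of $C(x)$
on $A_0$ at the same point. The field (\ref{Cfamily}) involves $A_0$ only at
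distances $r$ and $\ell$ from $x$, so the last term vanishes.

We have thus shown the following.
{\em (II) Under the three assumptions above, for a proton of nonzero momentum
and helicity $1/2$, any four real numbers are the values of
$\langle S_g^3\rangle$, $\langle L_q^3\rangle$, $\langle P_q^3\rangle$ and
$\langle E_K\rangle$ in some gauge that respects translations, rotations and
parity. In that gauge $\langle L_g^3\rangle$ supplies the remainder of the
spin $1/2$.}
With the weight (\ref{R2}), the same values are reached in gauges that fix the
fields up to eight constants. It follows that a linear combination of the four
terms (\ref{can}) can have a gauge independent expectation value only if it is
a combination of $\vec S_q$ and $\vec J$. No bound or sign condition on the
other three terms holds in all gauges.

In summary, the canonical decompositions of QCD are parametrized by an
arbitrary covariant vector field. The choice $C=0$ gives the Ji decomposition,
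and other choices give any desired gluon spin, quark orbital angular momentum,
quark momentum and quark kinetic energy. The first result is an identity on
each gauge orbit, while the second also uses the stated dynamical properties of
QCD. We do not claim that the gauges constructed here have renormalizable
Feynman rules, although for $C=0$ the averaged operators are the kinetic ones
and are renormalized as such. Nor do our results affect the measured gluon
helicity $\Delta G$, or the difference between the light-cone and kinetic
orbital angular momenta \cite{Torque}. They show that the meaning of these
quantities rests on the high-energy processes that select the light-cone field
$C$, since gauge symmetry alone allows every value.

\begin{thebibliography}{99}

\bibitem{JM} R.L. Jaffe and A. Manohar, Nucl. Phys. B {\bf 337}, 509 (1990).

\bibitem{Ji} X. Ji, Phys. Rev. Lett. {\bf 78}, 610 (1997).

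\bibitem{CW} X.S. Chen and F. Wang, hep-ph/9802346.

\bibitem{HJL} P. Hoodbhoy, X. Ji and W. Lu, Phys. Rev. D {\bf 59}, 074010
(1999).

\bibitem{HJ} P. Hoodbhoy and X. Ji, hep-ph/9908275.

\bibitem{HJZ} Y. Hatta, X. Ji and Y. Zhao, Phys. Rev. D {\bf 89}, 085030
(2014).

\bibitem{CSWF} X.S. Chen, W.M. Sun, F. Wang and A. Faessler, hep-th/9908197.

\bibitem{Chen08} X.S. Chen, X.F. L\"u, W.M. Sun, F. Wang and T. Goldman, Phys.
Rev. Lett. {\bf 100}, 232002 (2008).

\bibitem{Wakamatsu} M. Wakamatsu, Phys. Rev. D {\bf 81}, 114010 (2010).

\bibitem{Hatta} Y. Hatta, Phys. Rev. D {\bf 84}, 041701 (2011).

\bibitem{Lorce} C. Lorc\'e, Phys. Lett. B {\bf 719}, 185 (2013),
arXiv:1210.2581.

\bibitem{Reviews} E. Leader and C. Lorc\'e, Phys. Rep. {\bf 541}, 163 (2014);
Y. Hatta, arXiv:2607.20761.

\bibitem{JXY} X. Ji, X. Xiong and F. Yuan, Phys. Rev. Lett. {\bf 109}, 152005
(2012).

\bibitem{Weinberg} S. Weinberg, {\it The Quantum Theory of Fields}, Vol. II,
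\S15.5 (Cambridge University Press, 1996).

\bibitem{Luscher} M. L\"uscher, JHEP {\bf 08}, 071 (2010).

\bibitem{NR} M.S. Narasimhan and S. Ramanan, Amer. J. Math. {\bf 83}, 563
(1961).

\bibitem{SL} H.J. Sussmann and W. Liu, in {\it Proceedings of the 30th IEEE
Conference on Decision and Control} (1991), p.~437.

\bibitem{Ruelle} D. Ruelle, Helv. Phys. Acta {\bf 35}, 147 (1962); R. Haag,
{\it Local Quantum Physics}, \S II.4 (Springer, 1996).

\bibitem{Torque} M. Burkardt, Phys. Rev. D {\bf 88}, 014014 (2013);
M. Engelhardt, Phys. Rev. D {\bf 95}, 094505 (2017).

\end{thebibliography}

\end{document}
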